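\documentclass[aps,pre,twocolumn,nofootinbib,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\Var}{{\rm Var}\,}

\begin{document}

\title{Two coherence resonances of unbounded strength in the silent Hodgkin-Huxley neuron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hodgkin-Huxley neuron just below the onset of repetitive firing, driven by frequent weak post-synaptic potentials and by rare synaptic volleys. Assuming the standard bifurcation picture of the noiseless model, we prove matching upper and lower bounds on the correlation time of the membrane potential, uniformly in the bias current, the input rates and the size of the weak potentials. It follows that two coherence resonances coexist, and that both can be made arbitrarily high while the correlation time stays bounded in the valley between them and on either side. Their heights and positions obey explicit power laws.
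\end{abstract}

\keywords{Hodgkin-Huxley model, Coherence resonance, Shot noise, Fold of limit cycles}
\maketitle

\subsection{Introduction}

A cortical neuron receives a great many post-synaptic potentials (PSPs) for each spike that it emits, a condition known as the {\it high-input regime}~\cite{shadlen}. Most of them are weak, but the input also contains a few strong PSPs~\cite{song} and occasional synchronous volleys~\cite{deweese}. The Hodgkin-Huxley (HH) model~\cite{hh} is the classical setting in which to ask what such a random drive does to an excitable membrane.

One possible outcome is {\it coherence resonance} (CR): the response is most coherent at a nonzero noise level~\cite{pk,review}. CR was found numerically in the HH model in~\cite{lee}. Torcini, Luccioli and Kreuz~\cite{tlk,lkt} then observed in simulations that the correlation time of the silent HH neuron has two maxima as a function of the noise. They attributed one to subthreshold oscillations and the other to regular spiking.

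Later simulations revealed a joint optimum in the strength and the correlation of the noise~\cite{klt}, and multiple resonances in delay-coupled neurons~\cite{wang}. Analytical treatments of a single resonance exist for the subcritical Hopf normal form near its fold of cycles~\cite{ushakov,geffert}. Arbitrarily good coherence is predicted for models with an infinite separation of time scales~\cite{muratov}, a limit that is not available when the HH parameters keep their classical values. Rigorous work on the noisy HH model has dealt with ergodicity~\cite{hlt}. We know of no result on how strong two coexisting resonances can be.

Our purpose is to show that their strength has no upper limit, with all the HH parameters at their classical values. We determine the correlation time up to constant factors throughout a four-parameter region, and the two resonances are read off from this law. They arise from a mechanism different from that of~\cite{tlk}: pairs of volleys start long bursts, and the weak PSPs end them, first one at a time and then diffusively.

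Two of the time scales involved are well known. The passage through a bottleneck at distance $\delta$ from a fold takes a time of order $\delta^{-1/2}$~\cite{pm}, as was observed for HH transients in~\cite{roa,cano}. White noise of intensity $D$ cuts this time to $D^{-1/3}$~\cite{etw,hhs}. We also use the standard idea of contraction on average~\cite{df}.

\subsection{Model and methods}

The state $X=(V,m,h,n)$ obeys
\begin{eqnarray}
C_m\dot V&=&g_{Na}m^3h(E_{Na}-V)+g_Kn^4(E_K-V)\nonumber\\
&&+\,g_L(E_L-V)+\bar I+I_{syn}(t),
\label{hh}
\end{eqnarray}
and $\dot\chi=\alpha_\chi(V)(1-\chi)-\beta_\chi(V)\chi$ for $\chi=m,n,h$. The parameters and the positive rate functions are the classical ones, listed in~\cite{lkt}. We work in ms, mV and $\mu$A/cm$^2$. The noiseless vector field is $F$, and $e$ is the unit vector along $V$. Repetitive firing sets in at $I_{SN}\simeq6.27$. We stay in the silent regime, $\delta=I_{SN}-\bar I>0$.

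As in~\cite{tlk}, a PSP is an instantaneous kick to $V$. The current $I_{syn}$ has two independent parts. {\it Weak kicks} $\pm\eta$, with equiprobable signs, arrive at Poisson rate $\lambda$; their intensity is $D=\lambda\eta^2$. {\it Volleys} start at Poisson rate $\mu$. A volley is a fixed finite pattern of kicks with delays in $[0,\ell]$, the simplest example being a single strong kick. Each volley is drawn uniformly from a finite family that is symmetric under reversal of sign. The mean input is thus $\bar I$ at every noise level.

A kick that would carry $V$ out of an interval $[V_-,V_+]$ is truncated at the boundary. Here $V_-<E_K$ and $V_+>E_{Na}$ are fixed but arbitrary, and serve only to make the state space compact.

We make one assumption on the noiseless model.

{\bf (H)} {\it At $\bar I=I_{SN}$ the rest state $x_*$ is linearly stable. A periodic orbit $\Gamma$ undergoes a generic fold, with two multipliers inside the unit circle, and disappears for $\delta>0$. Every orbit tends to $x_*$ or to $\Gamma$, and those that emanate from $\Gamma$ tend to $x_*$.}

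This is the standard description of the onset of firing in the HH model~\cite{rm,lkt,roa}. It rests on numerical work, and we do not prove it.

The center manifold reduction with its strong stable foliation~\cite{sstc}, followed by the periodic normal form of the fold~\cite{iooss,kgdd}, provides coordinates $(\theta,u,z)\in S^1\times\mathbb R\times\mathbb R^2$ near $\Gamma$. They are $C^3$ in the state and in $\delta$, and $\Gamma=\{u=0,z=0\}$ at $\delta=0$. For small $\delta\ge0$ the flow satisfies
\begin{gather}
-M_0(\delta+u^2)\le\dot u\le-c_0(\delta+u^2),\label{nf}\\
\dot\theta=\omega+O(|u|+\delta),\qquad \tfrac{d}{dt}|z|^2\le-c_0|z|^2,\label{nf2}
\end{gather}
with $c_0,M_0,\omega>0$. We use the tubes
\[
\cT=\{|u|<\rho,\ |z|<\rho'\},\quad \cT_0=\{|u|,|z|<\rho'/2\},
\]
where first $\rho$ and then $\rho'\le\rho$ are fixed small, independently of the input.

Let $\varphi_t$ be the flow at $\delta=0$. Let $B_0$ be the basin of $x_*$ for this flow, and $B_1$ the set of points whose orbit enters $\cT\cap\{u>0\}$. Both sets are open, and points of $B_1$ fire forever. By (H) the compact set $\{-2\rho\le u\le-\rho,\ |z|\le\rho'\}$ lies in $B_0$ if $\rho'$ is small. Hence so does $\cT\cap\{u<0\}$.

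Write $\Psi_P(x)$ for the state reached from $x$ after a time $\ell$, at $\delta=0$, when the volley $P$ is the only input. The family of volleys is {\it admissible} if the following hold.
\begin{itemize}
\item[(A1)] One volley causes only a transient: $\Psi_P(x_*)\in B_0$ for all $P$.
\item[(A2)] Two can start firing: $\Psi_{P'}(\varphi_t(\Psi_P(x_*)))\in B_1$ for some $P,P'$ and $t\ge0$.
\item[(A3)] One can stop it: $\Psi_P(x)\in B_0$ for some $P$ and some $x\in\Gamma$.
\end{itemize}
We shall see that (H) guarantees that such families exist.

The indicator of coherence is that of~\cite{pk,tlk},
\begin{equation}
\tau_c=\int_0^\infty C^2(t)\,dt=\frac1{4\pi}\int_{-\infty}^{\infty}\hat C^2(\Omega)\,d\Omega ,
\label{tc}
\end{equation}
where $C(t)$ is the normalized stationary autocorrelation of $V$ and $\hat C$ is its Fourier transform. A CR is a local maximum of $\tau_c$ as a function of the noise.

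The letters $c$ and $M$ denote positive constants that may change from line to line. They depend on the model and on the family of volleys, but not on $\delta,\eta,\lambda,\mu$. We write $f\asymp g$ for $cg\le f\le Mg$.

Two simple tools are used throughout. First, a time $t$ is {\it free} if no volley started in $(t-\ell,t]$. At a free stopping time the future depends on the past only through $X_t$. Second, fix the volleys, and let $x_t$ be the solution with the same initial state and volleys as $X_t$, but without weak kicks. Truncation does not increase distances, so a weak kick raises $|X_t-x_t|^2$ by at most $\eta^2$ on average. Gronwall's inequality, applied also to the stopped process, gives for $t\le T$
\begin{equation}
\begin{gathered}
\E|X_t-x_t|^2\le M_TDt,\\
\Prob\big(\sup\nolimits_{t\le T}|X_t-x_t|>a\big)\le M_TDT/a^2 .
\end{gathered}
\label{shadow}
\end{equation}
On bounded time intervals $x_t$ differs by $O(\delta)$ from the corresponding solution at $\delta=0$.

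\subsection{Results}

Our main result is the following law.

{\it Assume (H) and fix an admissible family. There is $\epsilon_0\in(0,1)$ such that, for $0<\delta,\eta,\mu\le\epsilon_0$ and $0\le D\le\mu$, the neuron has a unique stationary regime, $\tau_c$ is continuous in the input rates, and}
\begin{equation}
\tau_c\asymp1+\frac{\mu^2}{k^3},\qquad
k=\sqrt\delta+\mu+\min(\lambda,D^{1/3}).
\label{law}
\end{equation}
{\it If $\mu^2\ge k^3$, at least a fixed fraction of the spectral integral in (\ref{tc}) comes from a band of width $O(k)$ around a nonzero multiple of the firing frequency $\omega$.}

The last statement means that large values of $\tau_c$ reflect coherent oscillations and not just a slow drift of $V$.

The content of (\ref{law}) is as follows. Bursts start at a rate of order $\mu^2$ and last for a time of order $1/k$. The variance of $V$ is of order $\mu$, so bursts carry a share $\mu/k$ of it and contribute $(\mu/k)^2/k$ to $\tau_c$. The next two parts prove the law, and the third derives the resonances. The constant $\epsilon_0$ is always chosen last, and $k$ is small with it.

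\subsubsection{Onset and termination of firing}

{\it Sensitivity to kicks.} Let $Z=\partial u/\partial V$. We first show that $Z$ does not vanish identically on $\Gamma$. At $\delta=0$ we have $F\cdot\nabla u=O(u^2)$. Differentiating this relation shows that $\xi=\nabla u$ is a nonzero periodic solution of $\dot\xi=-(\partial F/\partial x)^{\sf T}\xi$ along $\Gamma$. Suppose that $\xi_V=Z\equiv0$. The gates interact only through $V$, so $\dot\xi_\chi=(\alpha_\chi+\beta_\chi)\xi_\chi$ for each gate. Periodicity then forces $\xi=0$, a contradiction.

Thus there are $x_\Gamma\in\Gamma$ and a small kick $s$ with
\[
x_\Gamma+se\in B_1,\quad x_\Gamma-se\in B_0,\quad x_*\pm se\in B_0 .
\]
The second relation is the familiar annihilation of firing by a brief pulse~\cite{best,glr}.

{\it Admissible families exist.} Starting from rest, clamp $V$ to the voltage trace of $\Gamma$, using one kick and then a continuous current. The gates converge exponentially to their values on $\Gamma$. The state therefore comes so close to $x_\Gamma$ that a final kick $s$ puts it in $B_1$. Replacing the continuous current by a fine Riemann sum of kicks changes the trajectory arbitrarily little. This gives a volley $Q$ with $\Psi_Q(x_*)\notin B_0$.

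Multiply all the kicks of $Q$ by a real factor $a$. Let $a_*\ne0$ be a factor of least modulus with $\Psi_{a_*Q}(x_*)\notin B_0$. By (H) the orbit of this point tends to $\Gamma$, so a suitably timed kick $s$ sends it into $B_1$. The same is true for $a$ close to $a_*$ with $|a|<|a_*|$. The family $\{\pm aQ,\pm s\}$ is then admissible. If a single kick of some size takes $x_*$ out of $B_0$, it can serve as $Q$, and all the volleys are single kicks.

{\it Exit from the tube.} Suppose that $\mu<k/3$, and switch the volleys off. We claim that the exit time $\tau$ from $\cT$ satisfies
\begin{equation}
\E\tau\le M/k
\label{exit}
\end{equation}
for every initial point in $\cT$.

Let first $\lambda\le\eta$, so that $k=\sqrt\delta+\mu+\lambda$. It suffices to show that $\tau\le M/k$ with probability at least $c$. If $\sqrt\delta\ge k/3$, the flow (\ref{nf}) exits within a time $\pi/(c_0\sqrt\delta)$, and with probability at least $c$ no kick intervenes.

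Otherwise $\lambda\ge k/3$. After a time $M_1/\eta$ without kicks we have $u\le\eta/(c_0M_1)$. During a fixed fraction of the next interval of length $1/\lambda$ we have $|Z|\ge c$, unless the orbit has already left. For $M_1$ large, one kick of the right sign at such a time gives $u\le-c\eta$. The flow then exits within a time $M/\eta$. The whole sequence takes a time at most $M/\lambda$ and requires exactly one kick, so its probability is at least $c$.

Now let $\lambda>\eta$. Then $\eta<D^{1/3}\le k$ and $\delta/k^2+D/k^3\ge1/27$. The generator acts on a $C^2$ function as
\[
\cL f(x)=F\cdot\nabla f(x)+\tfrac12D\,\partial_V^2f(\tilde x),\qquad|\tilde x-x|\le\eta .
\]
Take $f=H(u/k)/k$ with $H(y)=\arctan(y+b)$. Put $y=u(x)/k$ and $\tilde y=u(\tilde x)/k$, so that $|y-\tilde y|\le\bar Z=\sup|Z|$. We obtain
\[
\cL f\le-c_0\Big(\frac{\delta}{k^2}+y^2\Big)H'(y)+\frac{DZ^2(\tilde x)}{2k^3}H''(\tilde y)+Mk .
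\]
Fix $b\ge\max(2,4\bar Z)$ with $c_0b^2\ge8\bar Z^2(1+\bar Z^2)$.

For $|y|\ge b/2$ we use $H''(\tilde y)\le H'(\tilde y)\le2(1+\bar Z^2)H'(y)$. The first two terms then sum to at most $-c_0y^2H'(y)/2\le-c_0/20$. For $|y|<b/2$, both $y+b$ and $\tilde y+b$ lie in $[b/4,7b/4]$, so $H'(y)\ge c$ and $H''(\tilde y)\le-c$. In either case
\[
\cL f\le-c_1Z^2(x)+Mk
\]
for some constant $c_1>0$.

The zeros of $Z$ are removed by averaging over the phase. Let $Z_0(\theta)$ be the value of $Z$ on $\Gamma$, and let $A>0$ be the mean of $Z_0^2$. Define a periodic function $\psi(\theta)$ by $\omega\psi'=Z_0^2-A$. By (\ref{nf2}), $\cL\psi=Z^2-A+O(\rho+\delta+D)$. Hence $\cL(f+c_1\psi)\le-c_1A/2$ for small $\rho$ and $\epsilon_0$. Since $|f+c_1\psi|\le M/k$, Dynkin's formula proves (\ref{exit}).

We also need the direction of the exit. The function $g=\max(u,0)^2+|z|^2$ has a Lipschitz gradient and does not increase along the flow, so $\cL g\le MD$. Starting in $\cT_0$, the probability of leaving with $u\ge\rho$ or $|z|\ge\rho'$ is therefore at most $1/2+MD/k$. Moreover $D/k\le\max(\eta^2,D^{2/3})$ is small. By (\ref{exit}) and Markov's inequality, with probability at least $1/6$ the process leaves through $u=-\rho$ within a time $M/k$. It is then in a fixed compact subset of $B_0$.

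{\it Return to rest.} From now on $x_*$ denotes the rest state at the given $\delta$. Choose a quadratic norm $\|\cdot\|$ in which the flow contracts at a rate $\gamma>0$ on the ball of radius $4r$ around $x_*$. Take $r$ so small that this ball misses $\cT$, lies in $B_0$, and is mapped by every $\Psi_P$ into a fixed compact subset of $B_0$. We also require that the sequence in (A2), with any delay in a small interval, map it into a fixed compact subset of $B_1$. Let $N$ and $N'$ be the closed balls of radii $r$ and $2r$. A {\it visit} is a free time at which $X\in N$.

After any stopping time, and conditionally on the past,
\begin{equation}
\Prob(\mbox{no visit within a time }t)\le Me^{-ckt}.
\label{return}
\end{equation}
To prove this, note that waiting for a time $\ell$ leads to a free time with probability at least $1/2$. It is therefore enough to make repeated attempts, each starting at a free time.

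If $\mu\ge k/3$ we use (A3). By (H) and compactness, within a bounded time every orbit of $\varphi_t$ either comes close to $x_*$ or spends a time at least $c$ near the point in (A3). In the latter case one volley of the right type at that stage brings it to rest. By (\ref{shadow}), an attempt of bounded duration succeeds with probability at least $c\mu$, which gives (\ref{return}).

If $\mu<k/3$, no volley starts during a time $M/k$ with probability at least $c$. By (H), compactness and (\ref{shadow}), the process without volleys reaches $N$ or $\cT_0$ in bounded time with probability at least $1/2$. From $\cT_0$ we use the exit estimate and (\ref{shadow}) again. An attempt of duration $M/k$ thus succeeds with probability at least $c$, and (\ref{return}) follows.

{\it Bursts are rare.} Let $S_0$ be the first visit at or after a given initial time, and $S_{j+1}$ the first visit at or after $S_j+1$. We call $[S_j,S_{j+1}]$ a {\it round} and denote its length by $L_j\ge1$. The round is {\it quiet} if, during its first unit of time, no volley starts and $X$ stays within $\|\cdot\|$-distance $(1-e^{-\gamma})r$ of the noiseless orbit of $X_{S_j}$. A quiet round stays in $N'$ and has length $1$. There is a constant $T_1$ such that, conditionally on the past at $S_j$,
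\begin{equation}
\begin{gathered}
\Prob(\mbox{round $j$ is not quiet})\le M\mu,\\
\Prob(L_j>T_1+t)\le M\mu^2e^{-ckt}\qquad(t\ge0).
\end{gathered}
\label{rounds}
\end{equation}

The first bound follows from (\ref{shadow}) and $D\le\mu$. When quietness first fails, the state is within $3r$ of $x_*$ and at most one volley is about to act. By (A1) and (\ref{shadow}), the round then ends in bounded time, except with conditional probability at most $M\mu$. In that exceptional case we apply (\ref{return}). This proves the second bound.

\subsubsection{Correlation time of the membrane potential}

{\it Loss of memory.} Let $X$ and $X'$ receive the same input from time $0$ on. Over a unit interval in which both stay in $N'$, no kick is truncated and $\|X-X'\|$ shrinks at least by the factor $e^{-\gamma}$. Over any other unit interval it grows at most by a fixed factor $e^\Lambda$, because $F$ is Lipschitz and kicks do not increase Euclidean distances.

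Put $Y_j=0$ for a quiet round and $Y_j=L_j+2$ otherwise, and let $W_q=\sum_{j<q}Y_j$. A solution leaves $N'$ in at most $S_0+1+W_q$ of the first $q$ unit intervals. Set $q=\lceil t\rceil$ and $\kappa=\gamma/[8(\Lambda+\gamma)]$. Then
\begin{equation}
\|X_t-X'_t\|\le Me^{-\gamma t/2}\|X_0-X'_0\|,
\label{contract}
\end{equation}
unless $S_0>T_1+\kappa q$ or $W_q>\kappa q$ for one of the two solutions.

Let $\zeta=ck/2$, with $c$ as in (\ref{rounds}). The conditional mean of $e^{\zeta Y_j}-1$ is at most $M\zeta(\mu+\mu^2/k)\le M\zeta\mu$. Markov's inequality for $e^{\zeta W_q}-1$ gives, conditionally on the past at time $0$,
\begin{equation}
\Prob(W_q>\kappa q)\le\frac{e^{M\zeta\mu q}-1}{e^{\zeta\kappa q}-1}\le M\mu e^{-ckq}.
\label{W}
\end{equation}
Here we used $ae^{a/2}\le e^a-1\le ae^a$ for $a\ge0$, and the smallness of $\mu$.

Together with (\ref{return}), this gives $\E\|X_t-X'_t\|\le Me^{-ckt}$ for all initial states. Solutions started in the remote past therefore converge to a unique stationary regime. The convergence is locally uniform in the input rates, and finite-time moments are continuous in these rates. Hence so is the stationary covariance at each lag.

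{\it The variance.} In the stationary regime, begin the rounds in the remote past. At most one round starts in each interval $[-i-1,-i)$. If there is no visit in $[0,T_1+t]$, then for some $i\ge0$ such a round lasts longer than $i+T_1+t$. Summing (\ref{rounds}) over $i$ gives
\begin{equation}
\Prob(\mbox{no visit in }[0,T_1+t])\le M\frac{\mu^2}{k}e^{-ckt}.
\label{stat}
\end{equation}
The same summation shows that $[0,1]$ meets a round that is not quiet with probability at most $M(\mu+\mu^2/k)$. In particular
\begin{equation}
\Prob(X_t\notin N'\mbox{ for some }t\in[0,1])\le M\mu .
\label{out}
\end{equation}

Let $\Sigma^2=\E\|X_0-x_*\|^2$. Outside an event of probability $M\mu$, we have $X_0\in N'$ and no volley acts in $[0,1]$. Stationarity, (\ref{shadow}) and Minkowski's inequality give $\Sigma\le e^{-\gamma}\Sigma+M\sqrt\mu$. Thus $\Sigma^2\le M\mu$, and any given time is a visit with probability at least $1/2$.

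A volley acting near rest displaces $V$ by at least $c$ for a time at least $c$. Hence $|V_{\ell+1}-V_0|\ge c$ with probability at least $c\mu$. We conclude that
\begin{equation}
\Var V\asymp\mu .
\label{var}
\end{equation}

{\it The upper bound.} Let $X$ be stationary, with mean potential $\bar V$. Let $X'$ start from $x_*$ at time $0$ and receive only the weak kicks and volleys that start later. Since $X'$ is independent of the past,
\[
{\rm Cov}(V_0,V_t)=\E\big[(V_0-\bar V)(V_t-V'_t)\big].
\]
The two inputs agree after time $0$ if that time is free. Otherwise, which has probability at most $\mu\ell$, they agree after time $\ell$, and (\ref{contract}) holds with $\|X_0-X_0'\|$ replaced by $1$.

By the Cauchy-Schwarz inequality, the event on which (\ref{contract}) applies contributes at most $M\mu e^{-\gamma t/2}$ to the covariance. The event $S_0>T_1+\kappa q$ can occur only for $X$, and its contribution is bounded by (\ref{stat}). By (\ref{W}), the events $W_q>\kappa q$ contribute at most $M\mu^{3/2}e^{-ckt}$. Dividing by (\ref{var}),
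\begin{equation}
|C(t)|\le Me^{-\gamma t/2}+M\Big(\frac\mu k+\sqrt\mu\Big)e^{-ckt}.
\label{Cup}
\end{equation}
Since $\mu\le k$, integration gives $\tau_c\le M(1+\mu^2/k^3)$. Dominated convergence gives the continuity of $\tau_c$.

{\it The lower bound.} For $t\le1$, a kick belonging to a volley falls in $(0,t]$ with probability at most $M\mu t$. With (\ref{shadow}) and $\Sigma^2\le M\mu$, this yields $\E(V_t-V_0)^2\le M\mu t$. Hence $C(t)\ge1-Mt$ and $\tau_c\ge c$.

For the second term of (\ref{law}) we show that a burst keeps its phase for a time of order $1/k$. Start at a free time in $\cT_0\cap\{u>0\}$, and put $T=\epsilon/k$ with $\epsilon$ a small constant. Let $\mathcal E$ be the event that no volley starts before $3T$, and that the accumulated jumps of $u$, $\theta$ and $|z|^2$ stay below $k$ in modulus up to time $\min(3T,\tau)$.

If $\lambda\le\eta$, then $\lambda\le k$, and with probability at least $1-6\epsilon$ there is no input at all. If $\lambda>\eta$, then $D\le k^3$. Each sum of jumps is a martingale of variance at most $MDT$, plus a drift of size at most $MDT$, and Doob's inequality applies. In both cases $\Prob(\mathcal E)\ge1-M\epsilon\ge1/2$.

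On $\mathcal E$, let $\tilde u$ be $u$ minus its accumulated jumps. It is decreasing and $|u-\tilde u|\le k$. By (\ref{nf}), its derivative is at most $-c_0\tilde u^2/4$ while $\tilde u\ge2k$, and at least $-5M_0k^2$ while $-k\le\tilde u\le0$. If $15M_0\epsilon<1$, it follows that
\[
-2k\le u_t\le\min\Big(u_0+k,\ 3k+\frac4{c_0t}\Big).
\]
Also $|z_t|^2\le|z_0|^2+k$. So the path stays in $\cT$ until $3T$, and $|u_t|\le M/T$ on $[T,3T]$. By (\ref{nf2}), for $t_0\in[T,2T]$ and $0\le t\le\epsilon'T$ with $\epsilon'\le1$,
\begin{equation}
|\theta_{t_0+t}-\theta_{t_0}-\omega t|\le M\epsilon'+2k .
\label{phase}
\end{equation}

Let $v(\theta)$ be the potential on $\Gamma$. It is not constant, since otherwise the gates would relax to constants. It therefore has a Fourier coefficient $v_p\ne0$ with $p\ge1$. Take the tube so thin that $|V-v(\theta)|\le|v_p|/4$ in it. For a small constant $\epsilon'$, (\ref{phase}) gives
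\begin{equation}
|V_{t_0+t}-v(\theta_{t_0}+\omega t)|\le|v_p|/2 .
\label{wave}
\end{equation}

Let $T'\asymp1/k$ be the largest multiple of $2\pi/\omega$ not exceeding $\epsilon'T$. In the stationary regime define
\[
G=\int_0^{T'}(V_{2T+t}-\bar V)\,e^{-ip\omega t}\,dt .
\]
By (A2) and (\ref{shadow}) there is a constant $T_2$ with the following property. With conditional probability at least $c\mu^2$, the time $T_2$ after a visit is free and finds the process in $\cT_0\cap\{u>0\}$.

For $0\le j<\lfloor T/T_2\rfloor$, consider the event that $jT_2$ is a visit, that this ignition follows, and that $\mathcal E$ then occurs. Each event has probability at least $c\mu^2$. They are disjoint, because after an ignition the path stays in $\cT$ for a time $3T$. On each of them the age of the burst at time $2T$ lies in $[T,2T]$, so (\ref{wave}) gives $|G|\ge|v_p|T'/2$. Therefore
\begin{equation}
\E|G|^2\ge c\,T'^2\mu^2/k .
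\label{G}
\end{equation}
On the other hand,
\[
\E|G|^2\le2T'\,\Var V\int_0^{T'}|C(t)|\,dt\le M\mu\,T'^{3/2}\sqrt{\tau_c}.
\]
Hence $\tau_c\ge c\mu^2/k^3$, and (\ref{law}) is proved.

{\it The spectral line.} The ratio $\E|G|^2/(T'\,\Var V)$ equals $\int\hat C(\Omega)K(\Omega-p\omega)\,d\Omega$, where $K$ is the Fej\'er kernel, with $0\le K(\Omega)\le M\min(1/k,\,k/\Omega^2)$. By (\ref{G}) this ratio is at least $c\mu/k^2$.

If $\mu^2\ge k^3$, the upper bound in (\ref{law}) shows that the $L^2$ norm of $\hat C$ is at most $M\mu k^{-3/2}$. By Cauchy-Schwarz, the region $|\Omega-p\omega|>Jk$ then contributes at most $MJ^{-3/2}\mu/k^2$ to the ratio. For a large constant $J$, the band $|\Omega-p\omega|\le Jk$ must contribute at least $c\mu/k^2$. The $L^2$ norm of $K$ is at most $Mk^{-1/2}$. So the integral of $\hat C^2$ over this band is at least $c\mu^2/k^3\ge c\tau_c$, as claimed.

\subsubsection{Coexistence of two coherence resonances}

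Following~\cite{tlk}, we raise the noise by raising the number of inputs at fixed mean current. In the notation of that paper $\lambda=\nu_0\sigma^2$, where $\nu_0$ is the rate of one afferent. The amplitudes and the proportion $w=\mu/\lambda$ stay fixed, so the input variance is proportional to $\lambda$.

Take $\sqrt\delta\le\eta$ and $(\eta/\epsilon_0)^2\le w\le\sqrt\eta$. Then (\ref{law}) holds for $0<\lambda\le\epsilon_0/w$. As $\lambda$ grows, the leading term of $k$ is in turn $\sqrt\delta$, $\lambda$, $D^{1/3}$ and $\mu$. Thus
\begin{equation}
\frac{\mu^2}{k^3}\asymp
\begin{cases}
w^2\lambda^2\delta^{-3/2}, & \lambda\le\sqrt\delta,\\
w^2/\lambda, & \sqrt\delta\le\lambda\le\eta,\\
w^2\lambda/\eta^2, & \eta\le\lambda\le\eta w^{-3/2},\\
1/(w\lambda), & \lambda\ge\eta w^{-3/2}.
\end{cases}
\label{four}
\end{equation}

By (\ref{law}) and (\ref{four}), $\tau_c\le M$ as $\lambda\to0$, at $\lambda=\eta$, and at $\lambda=\epsilon_0/w$. Suppose that $w^2/\sqrt\delta$ and $\sqrt w/\eta$ both exceed a large constant. Since $\tau_c$ is continuous, it then attains an interior maximum on each side of $\lambda=\eta$. The two-sided bounds fix the positions and heights of these maxima:
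\begin{equation}
\begin{aligned}
\lambda_1&\asymp\sqrt\delta, &\qquad \tau_c(\lambda_1)&\asymp w^2/\sqrt\delta,\\
\lambda_2&\asymp\eta w^{-3/2}, & \tau_c(\lambda_2)&\asymp\sqrt w/\eta .
\end{aligned}
\label{peaks}
\end{equation}
For example, take $w=\eta$ and $\delta=\eta^5$. {\it Both peaks then have height of order $\eta^{-1/2}$, which diverges as $\eta\to0$, while $\tau_c$ stays bounded in the valley and at both ends.}

The four branches have a direct meaning. In the first, the length of a burst is set by the deterministic bottleneck, and more noise only makes bursts more frequent. In the second, a single weak kick can end a burst, and the shortening outweighs the gain. In the third, the weak kicks largely cancel each other. The burst length then falls only as $\lambda^{-1/3}$, and coherence rises again. In the fourth, the volleys themselves interrupt the bursts.

The whole curve lies in the high-input regime. Count spikes as crossings of a fixed level above rest, at most one per ms, and take $N'$ below that level. By (\ref{out}) the firing rate is at most $M\mu$. The neuron thus receives at least $c/w$ PSPs per spike, a number that diverges in the example.

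Unequal synapses are not needed either. Admissibility is an open condition, so the kicks in the volleys can be given rational amplitudes. Along a sequence $\eta\to0$, each of them is then a bundle of simultaneous PSPs of size $\eta$. With $w=\eta^{3/2}$ and $\delta=\eta^{13/2}$, both peaks have height of order $\eta^{-1/4}$. Yet only a fraction of order $\sqrt\eta$ of all the PSPs belongs to volleys.

Finally, without weak kicks ($\lambda=0$) the law gives a resonance at $\mu\asymp\sqrt\delta$, of height of order $(I_{SN}-\bar I)^{-1/2}$. No choice of $\eta,\lambda,\mu$ covered by (\ref{law}) exceeds this order, since $\mu^2/k^3\le1/k\le\delta^{-1/2}$.

\subsection{Conclusions}

We have determined, up to constant factors, the correlation time of the silent HH neuron near the onset of firing, under weak PSPs and rare volleys. The coexistence of two CRs, observed numerically in~\cite{tlk,lkt}, is for this input a proven consequence of the bifurcation picture (H). Both resonances can be arbitrarily strong at once, both are accompanied by a narrow spectral line at a harmonic of the firing frequency, and their heights and positions follow (\ref{peaks}).

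The valley between the peaks is due to the discreteness of the input. It marks the rate at which the weak PSPs stop ending bursts individually and begin to act as a diffusion.

The result has limits. It is conditional on (H). It requires the rare volleys, so it does not account for the two particular maxima found in~\cite{tlk} with uncorrelated kicks of $0.5$ mV. It concerns the membrane potential, and implies no minimum of the coefficient of variation of the interspike intervals. We have also not evaluated the constants, and so cannot say how large the effect is at physiological amplitudes. Estimating them, and extending the analysis to conductance-based synapses, are natural next steps.

\end{document}
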